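\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\title{Bergman iteration on random points and sharp sampling thresholds for K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\KE}{\mathrm{KE}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\begin{abstract}
When the Bergman iteration on a polarized manifold $(X,L)$ is run on a computer, its integrals are replaced by sums over $M$ random points with some law $\nu$. We determine how large $M$ must be compared with $N=\dim H^0(X,kL)$. If $M/N\to\rho>1$, the iteration converges uniformly to the K\"ahler-Ricci flow $\phi_t$ if and only if $\MA(\phi_t)\le\rho\nu$. We also prove convergence for all time, and convergence to K\"ahler-Einstein weights, in the Calabi-Yau and canonical settings and on K\"ahler-Einstein Fano manifolds without vector fields. In particular, Donaldson's algorithm recovers the Calabi-Yau potential from $(1+\varepsilon)N$ points drawn from the Calabi-Yau measure. Its Monge-Amp\`ere error tends to zero exactly when $M/N\to\infty$.
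\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $(X,L)$ be a polarized manifold of dimension $n\ge1$. Denote by $\mathcal H(L)$ the set of smooth weights $\phi$ on $L$ with $\omega_\phi=dd^c\phi=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\phi>0$, and put $\MA(\phi)=\omega_\phi^n/c_1(L)^n$. We work in the three settings of \cite{Ber13,Tak16}.

\smallskip\noindent
{\it The Calabi-Yau setting} $({\bf S}_0)$. Here $\mu(\phi)=\mu_0$ is a fixed smooth positive volume form of mass one, for instance a multiple of $\Omega\wedge\bar\Omega$ on a Calabi-Yau manifold. We set $\lambda=0$.

\smallskip\noindent
{\it The (anti-) canonical setting} $({\bf S}_\pm)$. Here $L=\pm K_X$ and $\mu(\phi)=e^{\pm\phi}$. We set $\lambda=\pm1$.

\smallskip
In each case $\mu(\phi+u)=e^{\lambda u}\mu(\phi)$. The K\"ahler-Ricci flow
\[
\frac{\partial\phi_t}{\partial t}=\log\frac{\MA(\phi_t)}{\mu(\phi_t)}
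\]
exists for all time from any $\phi_0\in\mathcal H(L)$ \cite{Cao85}. Its stationary points are the K\"ahler-Einstein weights $\phi_\KE$.

Let $N=N_k=\dim H^0(X,kL)$. One step of the Bergman iteration sends $\phi$ to
\begin{equation}\label{fs}
\frac1k\log\Big(\frac1N\sum_{j=1}^N|s_j|^2\Big),
\end{equation}
where $(s_j)$ is orthonormal for $\int_X|s|^2e^{-k\phi}\mu(\phi)$. Berman \cite{Ber13} proved that the $m$-th iterate converges uniformly to $\phi_t$ as $k\to\infty$ and $m/k\to t$. Smooth convergence is the subject of \cite{Tak16}. Iterating with $k$ fixed is Donaldson's algorithm for K\"ahler-Einstein metrics \cite{Don09}.

These results concern exact integrals, whereas implementations use Monte Carlo sums \cite{DKLR,BBDO}. Fix a smooth positive volume form $\nu$ of mass one, independent points $x_1,x_2,\dots$ with law $\nu$, and integers $M=M_k\ge N_k$. We call $x_1,\dots,x_M$ the {\it sample}. Almost surely
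\[
\|s\|^2=\frac1M\sum_{i=1}^M\Big(|s|^2e^{-k\phi}\,\frac{\mu(\phi)}{\nu}\Big)(x_i)
\]
is positive definite. Let $\cT\phi$ be the weight \eqref{fs} formed with this norm. The {\it sampled Bergman iteration} is
\[
\phi_k^{(m)}:=\cT^m\phi_0 .
\]
The same sample is used at every step. A weight $\phi$ is {\it balanced} if $\cT\phi-\phi$ is constant.

How large must $M$ be? Braun, Brelidze, Douglas and Ovrut \cite[Section 2.4]{BBDO} single out this question. Counting unknowns, and with numerical support, they arrive at the rule $M>N^2$. The only evident restriction is $M\ge N$.

\subsection{The main results}
We show that a sample proportional to $N$ reproduces the exact flow, and we find the critical constant. Write $\osc=\sup-\inf$.

\begin{theorem}\label{thm1}
Suppose that $M_k/N_k\to\rho\in(1,\infty)$, and let $T>0$. In each of the three settings, put
\[
e_k=\max_{0\le m\le kT}\ \sup_X\big|\phi_k^{(m)}-\phi_{m/k}\big| .
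\]
\begin{enumerate}
\item If $\MA(\phi_t)\le\rho\nu$ on $X\times[0,T]$, then $e_k\to0$ almost surely. If the inequality is strict, then $e_k=O(k^{-\gamma})$ almost surely, where $\gamma>0$ depends only on $n$.
\item If the inequality fails at some point, then almost surely $e_k$ does not tend to $0$.
\end{enumerate}
\end{theorem}

In the setting $({\bf S}_0)$ with $\nu=\mu_0$, the maximum principle reduces the condition to $\MA(\phi_0)\le\rho\mu_0$. The next result covers unbounded times, including the regime $m/k\to\infty$ raised in \cite{Tak16}.

\begin{theorem}\label{thm2}
Suppose that $M_k/N_k\to\rho\in(1,\infty)$. In the setting $({\bf S}_-)$, assume that $X$ has a K\"ahler-Einstein metric and no nonzero holomorphic vector fields. If $\MA(\phi_\KE)<\rho\nu$, the following hold almost surely.
\begin{enumerate}
\item If $\MA(\phi_t)\le\rho\nu$ for all $t\ge0$, then $\sup_{m\ge0}\osc(\phi_k^{(m)}-\phi_{m/k})\to0$.
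\item In the settings $({\bf S}_0)$ and $({\bf S}_+)$, for any $\phi_0$ we have $\osc(\phi_k^{(m_k)}-\phi_\KE)\to0$ whenever $m_k/k\to\infty$.
\item For large $k$ there are balanced weights $\phi_{{\rm bal},k}$ with $\osc(\phi_{{\rm bal},k}-\phi_\KE)\to0$.
\end{enumerate}
If instead $\MA(\phi_\KE)>\rho\nu$ somewhere, then almost surely no balanced weights have the property in (3).
\end{theorem}

Uniform convergence of weights gives weak convergence of their curvatures and Monge-Amp\`ere measures. The error used in numerical work \cite{DKLR,BBDO} is the stronger quantity
\[
\sigma_k=\int_X\big|\MA(\phi_{{\rm bal},k})-\mu_0\big|,
\]
and it has a different threshold. In the setting $({\bf S}_0)$, if $\liminf M_k/N_k>\max(\mu_0/\nu)$, then almost surely for large $k$ the balanced weight exists, is unique up to a constant, and attracts the iteration modulo constants \cite[Propositions 3 and 4]{Don09}.

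\begin{theorem}\label{thm3}
In the setting $({\bf S}_0)$ the following hold almost surely.
\begin{enumerate}
\item If $M_k/N_k\to\infty$, then $\omega_{\phi_{{\rm bal},k}}\to\omega_{\phi_\KE}$ in $L^1$ and $\sigma_k\to0$.
\item If $M_k/N_k$ is bounded, then $\sigma_k$ does not tend to $0$ along any subsequence of balanced weights.
\end{enumerate}
\end{theorem}

When $M/N$ is bounded, the sample has holes and clusters at the scale $k^{-1/2}$ of the Bergman kernel, so the Monte Carlo sums are not small perturbations of the integrals. The iteration compensates by changing the weight at each sample point by a factor $e^{o(k)}$. The key step is to construct these corrections and to bound them at \emph{every} sample point (Propositions \ref{lower} and \ref{corr}). The threshold appears because one point can account for at most one dimension of $H^0(X,kL)$.

\begin{remark}
We obtain no rates in Theorems \ref{thm2} and \ref{thm3}. In particular, we do not determine how many points are needed to match the accuracy of exact integration. Nor do we identify the limit in Theorem \ref{thm1} (2).
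\end{remark}

\subsection{Relation with other results}
For exact integrals, the convergence of balanced weights as $k\to\infty$ is proved in \cite{Kel09,BBGZ13}. For finitely supported measures, \cite{Don09} and more recently \cite{Sey26} prove convergence of the iteration at fixed $k$, without relating its limit to a K\"ahler-Einstein metric. The proof in \cite{Tak16} uses surjectivity of the Hilbert map, which fails in general \cite{Sun22}. Nothing below relies on it.

In the setting $({\bf S}_0)$ with $\nu=\mu_0$, the balanced form is Tyler's estimator \cite{Tyl87} for the image of the sample under the Kodaira embedding. The sample complexity bounds of \cite{FM20,LR25} assume an elliptical distribution, and so do not apply here.

Several ideas are borrowed. The mean estimate in Lemma \ref{typical}, apart from its rate, is due to Berman, as is the use of sub-mean inequalities on $X^N$ \cite{Ber17,Ber18}. Lemma \ref{landau} is a density condition of Landau type (cf.\ \cite{Lin01}). The iteration over sublevel sets in Proposition \ref{lower} follows De Giorgi and Ko{\l}odziej \cite{Kol98}. The comparison of time steps in Lemma \ref{steps} is the method of Crandall-Liggett and Kobayashi \cite{CL71,Kob75}. The monotone functionals in Lemma \ref{mono} come from \cite{Don09,Ber13}.

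\section{Estimates}
In Sections 2--4 we assume $M/N\to\rho\in(1,\infty)$ and take $k$ large. The exponent $\gamma>0$ depends only on $n$ and may decrease from one statement to the next.

\subsection{The iteration on the sample}
Fix $\phi\in\mathcal H(L)$ and put $f=\MA(\phi)/\nu$. We call $\phi$ {\it unsaturated} if $\max f<\rho$. Constants are uniform when $\phi$ ranges over a $C^\infty$-compact subset of $\mathcal H(L)$, assumed to consist of unsaturated weights where that is required.

Several lemmas below fail with probability at most $e^{-k^\gamma}$. By the Borel-Cantelli lemma we may assume that they hold for large $k$, both for countably many fixed weights and for $k$ deterministic weights at level $k$ taken from a compact set. We also assume that the empirical measures of the samples converge to $\nu$.

Pointwise norms of sections are now taken with respect to $\phi$. Let $v(x)\in\mathbb C^N$ be the vector of values, in a unit frame, of an $L^2(\nu)$-orthonormal basis of $H^0(X,kL)$. The Bergman kernel expansion \cite{Cat99,Zel98} gives
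\begin{equation}\label{tyz}
\int_Xvv^*\nu=\Id,\qquad |v|^2=N\big(f+O(k^{-1})\big).
\end{equation}
If $s\in H^0(X,jL)$ and $\sup|s|=1$, then for $b>0$ and $0<\varepsilon\le1$,
\begin{equation}\label{skoda}
\nu\{|s|^2<e^{-bj}\}\le Ce^{-cb},\qquad \nu\{|s|^2>e^{-\varepsilon j}\}\ge c\,\varepsilon^n .
\end{equation}
The first bound is the positivity of the $\alpha$-invariant \cite{Tia87}. The second is the sub-mean inequality on a ball of radius $c\sqrt\varepsilon$ about a maximum point.

We write $v_i=v(x_i)$, $f_i=f(x_i)$, and $\av{\cdot}$ for the average over $1\le i\le M$. For $z\in\mathbb R^M$ define
\begin{gather*}
A(z)=\av{e^{-kz_i}v_iv_i^*},\qquad \cL(z)=-\frac1{kN}\log\det A(z),\\
\psi_z(x)=\frac1k\log\frac{v(x)^*A(z)^{-1}v(x)}N,\qquad p_i(z)=e^{k(\psi_z(x_i)-z_i)} .
\end{gather*}
Both $\psi_z$ and $\cL(z)$ increase with $z$ and commute with adding constants. The function $\cL$ is concave, by the Cauchy-Binet formula. Moreover,
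\begin{equation}\label{basic}
\begin{gathered}
\av p=1,\qquad 0<p_i\le M/N,\qquad d\cL(z)h=\av{p(z)h},\\
\psi_z\ge\min z-Ck^{-1}\log k,\qquad \cL(0)\ge-C/k .
\end{gathered}
\end{equation}
The weight $\cT(\phi+z)$ depends only on the values of $z$ on the sample:
\begin{equation}\label{Tz}
\cT(\phi+z)=\phi+\psi_{\tilde z},\qquad \tilde z=\Big(1-\frac\lambda k\Big)z-\frac1k\log\frac{\mu(\phi)}\nu .
\end{equation}
Hence $\cT$ is $(1-\lambda/k)$-Lipschitz from the sup-norm on the sample to the sup-norm on $X$. The same holds for $\osc$.

Let $E(\chi)$ be the Monge-Amp\`ere energy of $\phi+\chi$, normalized by $E(0)=0$, so that $dE=\MA$. If $\phi+\chi\in\mathcal H(L)$ and $\cL_{\phi+\chi}$ is the functional based at this weight, then
\begin{equation}\label{change}
\cL(z)=\cL_{\phi+\chi}(z-\chi)+E(\chi)+o(1).
\end{equation}
Indeed, the difference of the two functionals is the normalized logarithm of a ratio of $L^2$-Gram determinants. Differentiate it along $\phi+s\chi$ and use \eqref{tyz} (cf.\ \cite{BB10}).

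\subsection{Approximate bases}
For $y\in X^N$ put $G(y)=\sum_jv(y_j)v(y_j)^*$. We call $y$ an {\it $\eta$-basis} if at most $\eta N$ eigenvalues of $G(y)$ are smaller than $e^{-\eta k}$. Changing $l$ points of an $\eta$-basis gives an $(\eta+l/N)$-basis. Put
\[
F(y)=\frac1k\log\det\big(e^{-k}\Id+G(y)\big).
\]
In each variable, $F$ is a constant plus a function $k^{-1}\log(1+v^*B^{-1}v)$ with $B\ge e^{-k}\Id$. This function belongs to the convex, $L^1$-compact set
\[
\mathcal K=\{h:\ h\text{ is $\omega_\phi$-psh},\ 0\le h\le2\}.
\]
The eigenvalues of $G$ are at most $k^C$. Therefore, for $k^{-1/3}\le\eta\le1$,
\begin{equation}\label{Fbasis}
F(y)\ge-\eta^2N/2\quad\Longrightarrow\quad y\text{ is an $\eta$-basis}.
\end{equation}

\begin{lemma}\label{typical}
Let $y_1,\dots,y_N$ be independent with law $\MA(\phi)$. Then $\mathbb EF(y)\ge-k^{-\gamma}N$, and $y$ is a $k^{-\gamma}$-basis with probability at least $1-e^{-k^\gamma}$.
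\end{lemma}
\begin{proof}
Let $y'$ be the determinantal process with law $\det G(y')\,\nu^{\otimes N}/N!$. Since relative entropy is nonnegative, $k\,\mathbb EF(y')\ge\log N!\ge0$.

For both $y$ and $y'$, the number of points in a Borel set $B$ has variance at most $N$ and mean $N(1+O(k^{-1}))\MA(\phi)(B)$. Cut $X$ into $O(r^{-2n})$ cells of diameter at most $r=N^{-1/(4n+2)}$, and match points within cells as far as possible. This gives an ordering of $y'$ with
\[
\mathbb E\sum_jd(y_j,y_j')\le CN(r+r^{-2n}N^{-1/2}+k^{-1})\le Ck^{-\gamma_1}N,
\]
where $\gamma_1=n/(4n+2)$.

Let $\Delta=\tr_{\omega_\phi}dd^c$, and obtain $F_s$ by applying $e^{s\Delta}$ to $F$ in every variable. Since $\Delta h\ge-n$ on $\mathcal K$, we have $F_s\ge F-nsN$. The function $F_s$ is symmetric, and $Cs^{-1/2}$-Lipschitz in each variable. The heat flow preserves $\MA(\phi)$, so
\[
\mathbb EF(y)=\mathbb EF_s(y)\ge-nsN-Cs^{-1/2}k^{-\gamma_1}N.
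\]
Take $s=k^{-\gamma_1}$. Changing one point changes $F$ by at most $2$, so the second assertion follows from McDiarmid's inequality and \eqref{Fbasis}.
\end{proof}

\begin{lemma}\label{thin}
Let $\phi$ be unsaturated. There is $\theta_0>0$ such that the following hold with probability at least $1-e^{-k^\gamma}$.
\begin{enumerate}
\item For every $z\in[-1,1]^M$ the sample contains a $k^{-\gamma}$-basis $I$ with $|N^{-1}\sum_Iz_i-\av{fz}|\le k^{-\gamma}$.
\item The sample contains a $k^{-\gamma}$-basis for $H^0(X,k'L)$ whenever $k\le k'\le(1+\theta_0)k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Retain each $x_i$ independently with probability $f_iN/M\le1$. Given their number, the retained points are independent with law $\MA(\phi)$. Call the thinning good if this number is within $N^{2/3}$ of $N$, and $\sum v_iv_i^*$, summed over the retained points, has at least $(1-k^{-\gamma})N$ eigenvalues above $e^{-k^{1-\gamma}}$. By Lemma \ref{typical}, it is good with probability at least $1-e^{-k^\gamma}$.

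By Markov's inequality, except for a set of samples of probability $2e^{-k^\gamma}$, the conditional probability of a good thinning is at least $1/2$. Fix such a sample and any $z$. The sum of $z_i/N$ over the retained points has conditional mean $\av{fz}$ and variance $O(1/N)$. Thus it is within $N^{-1/3}$ of its mean for some good thinning. Adding or deleting at most $N^{2/3}$ points proves (1).

The same argument works at level $k'$ as long as $N_{k'}\max f\le M$. This proves (2).
\end{proof}

For long times we need a statement about all subsets of the sample.

\begin{lemma}\label{all}
Almost surely the following holds. If, along a subsequence, $I_k$ consists of $N_k$ sample points and its empirical measure tends to $\MA(\phi)$, then $I_k$ is an $\eta_k$-basis with $\eta_k\to0$.
\end{lemma}
\begin{proof}
Put $\alpha=\MA(\phi)$, fix $\varepsilon>0$, and let $b=(\rho+3)/\varepsilon$. By compactness there is a finite partition $\mathcal P$ of $X$, into cells with null boundaries, such that
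\[
\|h-\Pi h\|_{L^1(\nu)}\le e^{-2b}\qquad(h\in\mathcal K),
\]
where $\Pi$ averages over cells with respect to $\alpha$. Integrating out the variables of $F$ one at a time gives
\[
F(y)-\int F\alpha^{\otimes N}=\sum_j(h_j-\Pi h_j)(y_j)+\sum_j\Big(\Pi h_j(y_j)-\int\Pi h_j\,\alpha\Big)=:S_1+S_2,
\]
where $h_j\in\mathcal K$ depends only on $y_1,\dots,y_{j-1}$.

Let $y$ have law $\nu^{\otimes N}$. Since $e^{bx}\le1+e^{2b}x$ on $[0,2]$, the conditional expectation of $e^{b|h_j-\Pi h_j|(y_j)}$ given the earlier points is at most $e$. Hence
\[
\mathbb P(|S_1|\ge\varepsilon N)\le e^{-(\rho+2)N}.
\]

Call a tuple regular if its cell frequencies are within $\varepsilon/8$ of those of $\alpha$ in $\ell^1$. Order a fixed regular tuple at random. Given the earlier points, the cell of $y_j$ is distributed according to the frequencies of the $N-j+1$ remaining points. These differ from the frequencies of the whole tuple by at most $(|\mathcal P|/(N-j+1))^{1/2}$ in expected $\ell^1$-norm. So $S_2$ is a martingale with increments at most $2$, plus a term of expected size at most $\varepsilon N/4+C\sqrt N$. Consequently $|S_2|\le\varepsilon N$ for at least half of the orderings.

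By Lemma \ref{typical}, if $y$ is regular and $F(y)\le-3\varepsilon N$, then $|S_1|\ge\varepsilon N$ for all these orderings. By exchangeability, this event has probability at most $2e^{-(\rho+2)N}$. The sample has at most $2^M\le e^{(\rho+1)N}$ subsets. So almost surely, for large $k$, every regular subset has $F>-3\varepsilon N$. Let $\varepsilon\to0$ along a sequence and use \eqref{Fbasis}.
\end{proof}

\subsection{Upper bounds}
\begin{lemma}\label{upper}
Let $\phi$ be unsaturated. There is $\eta_0>0$ such that, for $k^{-\gamma}\le\eta\le\eta_0$, if $z_i\le\varepsilon$ for all but $\eta M$ indices, then
\[
A(z)\ge M^{-1}e^{-k(\varepsilon+\eta^{1/2n})}\Id,\qquad \psi_z\le\varepsilon+2\eta^{1/2n}.
\]
In particular $A(0)\ge e^{-k}\Id$, and $\cL(0)$ and $\sup_X|\psi_0|$ tend to $0$.
\end{lemma}
\begin{proof}
Let $S=\{i:z_i\le\varepsilon\}$ and $\kappa=\eta^{1/2n}$. It suffices to prove $\sum_Sv_iv_i^*\ge e^{-\kappa k}\Id$. Otherwise there is a section $s$ with $\sup|s|=1$ and $\sum_S|s(x_i)|^2<e^{-\kappa k}$.

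Let $j=\lceil C_1\kappa^2k\rceil$, with $C_1$ to be chosen, and let $t\in H^0(X,jL)$ satisfy $\sup|t|=1$. By \eqref{skoda}, with $b=C\log(1/\kappa)$, there is a set of measure at least $c\kappa^n$ on which $|s|^2>e^{-\kappa k/4}$ and $|t|^2\ge e^{-bj}$. If $\eta_0$ is small, then $bj\le\kappa k/4$ and $j\le\theta_0k$. It follows that
\[
\sum_S|st(x_i)|^2\le e^{-\kappa k}\le e^{-\kappa k/4}\|st\|^2_{L^2(\nu)} .
\]
So at level $k+j$, the matrix $\sum_Sv_iv_i^*$ has at least $N_j\ge cC_1^n\eta N$ eigenvalues not exceeding $e^{-\kappa k/4}$.

On the other hand, $\kappa/k^{-\gamma}\to\infty$. By Lemma \ref{thin} (2) the number of such eigenvalues is at most $k^{-\gamma}N_{k+j}+\eta M\le C\eta N$. This is a contradiction when $C_1$ is large.
\end{proof}

\begin{lemma}\label{energy}
Let $\phi$ be unsaturated and $\max|z_i|\le R$, where $R\ge1$. If the sample contains an $\eta$-basis $I$ with $\eta\ge k^{-1/2}$, then
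\[
\cL(z)\le\frac1N\sum_Iz_i+CR\eta .
\]
\end{lemma}
\begin{proof}
Let $V$ have columns $v_i$, $i\in I$, and let $W=\mathrm{diag}(e^{-kz_i/2})_{i\in I}$. By Lemma \ref{upper}, $2MA(z)\ge e^{-2Rk}\Id+VW^2V^*$. The determinant of the right side equals
\[
\det W^2\cdot\det(e^{-2Rk}W^{-2}+V^*V)\ge\det W^2\cdot\det(e^{-3Rk}\Id+V^*V).
\]
The last factor is at least $e^{-(1+3R)\eta kN}$.
\end{proof}

\subsection{Lower bounds}
\begin{lemma}\label{small}
Given $\theta>0$, there are $c,C>0$ such that the following holds with probability at least $1-e^{-k^\gamma}$. For every set $S$ of $a$ indices with $1\le a\le cM$, the matrix $\sum_Sv_iv_i^*$ has at least $(1-\theta)a$ eigenvalues not smaller than $e^{-k\beta(a)}$, where
\[
\beta(a)=C(a/M)^{1/2n}.
\]
\end{lemma}
\begin{proof}
Choose $j\le Ca^{1/n}$ with $N_j>a$. If $c$ is small, then $j\le k/2$. Fix $S$. For $i\in S$, let $d_i$ be the distance from $v_i$ to the span of the $v_l$ with $l\in S$, $l<i$.

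Given the earlier points, choose $t\in H^0(X,jL)$ vanishing at them, with $\sup|t|=1$. By \eqref{tyz}, some section of $(k-j)L$ with $L^2$-norm one has norm at least one at $x_i$. Multiplying it by $t$ shows that $d_i\ge|t(x_i)|$.

Call $i$ bad if $d_i^2<e^{-bj}$, where $b=B(M/a)^{1/2n}$. By \eqref{skoda}, the conditional probability of this is at most $Ce^{-cb}$. The probability that some set of size $a$ has more than $\theta a/2$ bad indices is therefore at most
\[
(2eM/a)^a(Ce^{-cb})^{\theta a/2}\le e^{-a(M/a)^{1/2n}}\le e^{-M^{1/2n}},
\]
provided $B$ is large. Sum over $a$.

Outside this event, the Gram matrix of the good vectors of $S$ has size at least $(1-\theta/2)a$ and determinant at least $e^{-bja}$. Its eigenvalues are at most $k^C$. Both $bj$ and $\log k$ are $O(k(a/M)^{1/2n})$. So at most $\theta a/2$ of its eigenvalues lie below $e^{-k\beta(a)}$, if the constant in $\beta$ is large.
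\end{proof}

The next proposition turns an estimate at most sample points into an estimate at all of them.

\begin{proposition}\label{lower}
Given $\rho'<\rho$, there are $\eta_0,C>0$ with the following property. Suppose that $\{i:z_i\le-\varepsilon\}$ has at most $\eta M$ elements, where $\eta\le\eta_0$, and that $p_i(z)\le\rho'$ on this set. Then
\[
\min z\ge-\varepsilon-C\eta^{1/2n}.
\]
\end{proposition}
\begin{proof}
Choose $\theta\in(0,1/4)$ with $\rho'N/M\le1-4\theta$ for large $k$. Let $a(s)=\#\{z_i\le s\}$. Suppose that $a=a(s)\ge1$ and $s+2\beta\le-\varepsilon$, where $\beta=\beta(a)$. Put $B=\{z_i\le s+2\beta\}$, and write $MA(z)=Q+Q'$, where $Q$ is the sum over $B$.

By Lemma \ref{small}, $Q$ has at least $(1-\theta)a$ eigenvalues not smaller than $e^{-k(s+\beta)}$. Also $Q'\le k^Ce^{-k(s+2\beta)}\Id$. Since $k\beta\ge c\sqrt k$,
\[
(1-4\theta)|B|\ge\frac NM\sum_Bp_i=\tr\big((Q+Q')^{-1}Q\big)\ge\frac{(1-\theta)a}{1+k^Ce^{-k\beta}}\ge(1-2\theta)a .
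\]

Start from $s_0=\min z$, which we may assume is at most $-\varepsilon$, and set $s_{l+1}=s_l+2\beta(a(s_l))$. As long as $s_{l+1}\le-\varepsilon$, the numbers $a(s_l)$ grow at least by the factor $(1-2\theta)/(1-4\theta)>1$ and stay below $\eta M$. So the sequence passes $-\varepsilon$ after finitely many steps. The sum of these steps is bounded by a geometric series, hence by $C\eta^{1/2n}$.
\end{proof}

\subsection{Correctors}
We say that a weight $w$, given on the sample, is an {\it $\varepsilon$-corrector} for $\phi$ if
\[
\max_i|w-\phi|(x_i),\qquad \sup_X|\cT w-\phi|,\qquad \max_i\Big|k(\cT w-w)-\log\frac{\MA(\phi)}{\mu(\phi)}\Big|(x_i)
\]
are all at most $\varepsilon$.

\begin{proposition}\label{corr}
An unsaturated weight has a $k^{-\gamma}$-corrector.
\end{proposition}
\begin{proof}
By the contraction principle there is $y\in\mathbb R^M$ with
\[
y_i=\max\Big\{-1,\ \frac{\psi_y(x_i)-k^{-1}\log f_i}{1+k^{-1}}\Big\}.
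\]
Thus $p_i:=p_i(y)\le f_ie^{y_i}$, with equality unless $y_i=-1$. Since $p_i\le M/N$, the vector $y$ is bounded. In both cases
\[
(p_i-f_i)y_i\ge f_i(e^{y_i}-1)y_i\ge cy_i^2.
\]
Concavity of $\cL$, together with \eqref{basic} and Lemmas \ref{thin} and \ref{energy}, gives
\[
\av{py}\le\cL(y)-\cL(0)\le\av{fy}+Ck^{-\gamma}.
\]
Hence $\av{y^2}\le Ck^{-\gamma}$, and $|y_i|<k^{-\gamma/4}$ for all but $Ck^{-\gamma/2}M$ indices.

Where $y_i\le0$ we have $p_i\le\max f<\rho$. Proposition \ref{lower} now gives $\min y\ge-k^{-\gamma}$, with a smaller $\gamma$. In particular $p_i=f_ie^{y_i}$ for every $i$. Lemma \ref{upper} and \eqref{basic} give $\sup_X|\psi_y|=O(k^{-\gamma})$. Since $y_i=\psi_y(x_i)+O(k^{-1})$, also $\max|y_i|=O(k^{-\gamma})$.

Finally, let $w=\phi+z$, where $\tilde z=y$ in \eqref{Tz}. Then $\cT w=\phi+\psi_y$, and on the sample
\[
k(\cT w-w)=\log\frac{\MA(\phi)}{\mu(\phi)}+y-\lambda z .\qedhere
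\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\begin{lemma}\label{steps}
Let $J\in\mathbb N$ and $\tau=T/J\in[k^{-1},1]$. If $\phi_{j\tau}$ has a $\tau^2$-corrector $w_j$ for each $0\le j\le J$, then $e_k\le C\sqrt\tau$, where $C$ depends only on the flow and on $T$.
\end{lemma}
\begin{proof}
Put $h=1/k$ and $r=h/(h+\tau)$. On the sample, the flow equation gives $(\tau/h)(\cT w_j-w_j)=w_j-w_{j-1}+O(\tau^2)$. Equivalently,
\[
w_j=(1-r)\cT w_j+rw_{j-1}+O(r\tau^2).
\]
Let $a_{m,j}=(1+h)^{-m}\max_i|\phi_k^{(m)}-w_j|(x_i)$. Since $\cT$ is $(1+h)$-Lipschitz,
\[
a_{m,j}\le(1-r)a_{m-1,j}+ra_{m,j-1}+Cr\tau^2\qquad(m,j\ge1).
\]
Also $a_{0,j}\le Cj\tau+\tau^2$, and $a_{m,0}\le Cmh+\tau^2$ because $\cT w_0-w_0=O(h)$.

The numbers $b_{m,j}=(mh-j\tau)^2+j\tau(h+\tau)$ satisfy $b_{m,j}=(1-r)b_{m-1,j}+rb_{m,j-1}$. By induction and concavity of the square root,
\[
a_{m,j}\le C\sqrt{b_{m,j}}+C(j+1)\tau^2 .
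\]
For $m\le kT$, choose $j$ with $|mh-j\tau|\le\tau$. Then $a_{m,j}\le C\sqrt\tau$ and $(1+h)^m\le e^T$. One more application of $\cT$ gives $\sup_X|\phi_k^{(m+1)}-\phi_{j\tau}|\le C\sqrt\tau$.
\end{proof}

\begin{lemma}\label{landau}
If $\osc(\cT\phi-\phi)\to0$ along a subsequence, then $\MA(\phi)\le\rho\nu$.
\end{lemma}
\begin{proof}
By \eqref{Tz} we have $\osc\psi_0\to0$. Since $\av{e^{k\psi_0}}=1$, in fact $\psi_0\to0$ uniformly. Then $\tr A(0)^{-1}=N\int e^{k\psi_0}\nu\le e^{o(k)}$, so $\cL(0)\le o(1)$.

Let $\chi\ge0$ be smooth and $s>0$ small. By \eqref{change} and \eqref{basic},
\[
E(s\chi)\le\cL(s\chi)+o(1)\le\cL(0)+s\frac MN\av\chi+o(1)\le s\rho\int\chi\,\nu+o(1).
\]
Let $k\to\infty$, divide by $s$, and let $s\to0$. This gives $\int\chi\,\MA(\phi)\le\rho\int\chi\,\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose first that the inequality is strict. Then Proposition \ref{corr} applies uniformly to the weights $\phi_t$, $t\le T$. Lemma \ref{steps} with $J=\lfloor Tk^{\gamma/2}\rfloor$ gives $e_k=O(k^{-\gamma/4})$.

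If only $\MA(\phi_t)\le\rho\nu$, fix $J$. By the implicit function theorem, for small $\varepsilon>0$ there is a weight with Monge-Amp\`ere measure $(1-\varepsilon)\MA(\phi_{j\tau})+\varepsilon\nu$ which tends to $\phi_{j\tau}$ as $\varepsilon\to0$. It is unsaturated because $\rho>1$. For small fixed $\varepsilon$ and large $k$, its corrector is a $\tau^2$-corrector for $\phi_{j\tau}$. Thus $\limsup e_k\le C\sqrt{T/J}$ for every large $J$, which proves (1).

Now suppose that $e_k\to0$, and let $t<T$. The iterates with indices $\lfloor kt\rfloor$ and $\lfloor kt\rfloor+1$ both tend to $\phi_t$. Since $\cT$ is Lipschitz, $\cT\phi_t\to\phi_t$ uniformly. Lemma \ref{landau} gives $\MA(\phi_t)\le\rho\nu$, and this extends to $t=T$ by continuity. This proves (2).
\end{proof}

\section{Proof of Theorem \ref{thm2}}
If balanced weights satisfy $\osc(\phi_{{\rm bal},k}-\phi_\KE)\to0$, then $\osc(\cT\phi_\KE-\phi_\KE)\to0$. So the last assertion of the theorem follows from Lemma \ref{landau}. From now on $\phi=\phi_\KE$ is unsaturated, and $f=\mu(\phi)/\nu$.

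\subsection{The sampled Ding functional}
For $z\in\mathbb R^M$ put
\[
g_i(z)=\frac{f_ie^{\lambda z_i}}{\av{fe^{\lambda z}}},\qquad z^\flat=z-\frac1k\log g(z),
\]
\[
z_i^+=\psi_{z^\flat}(x_i)=z_i+\frac1k\log\frac{p_i(z^\flat)}{g_i(z)} .
\]
By \eqref{Tz}, the map $z\mapsto z^+$ is the sampled iteration modulo constants. Define
\[
\cI(z)=\frac1\lambda\log\av{g(0)e^{\lambda z}},\qquad D(z)=\cI(z)-\cL(z^\flat),
\]
where $\cI(z)=\av{g(0)z}$ if $\lambda=0$. The function $D$ is invariant under adding constants.

\begin{lemma}\label{mono}
We have $\cL((z^+)^\flat)\ge\cL(z^\flat)$ and $\cI(z^+)\le\cI(z)$. The second inequality is strict unless $z^+=z$.
\end{lemma}
\begin{proof}
By the definition of $z^+$, the matrix $A(z^\flat)^{-1}A((z^+)^\flat)$ has trace $N$. So its determinant is at most one.

Next, $k(\cI(z^+)-\cI(z))$ is the logarithm of the power mean of order $\lambda/k<1$ of $p(z^\flat)/g(z)$, with weights $g(z)$. The corresponding arithmetic mean is one.
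\end{proof}

Fix $\delta>0$ with $e^{3\delta}\max f<\rho$. A family of vectors $z$ is {\it admissible} if $\osc z$ is bounded and $|\lambda|\osc z\le\delta$.

\begin{lemma}\label{coercive}
For an admissible sequence $z=z(k)$ we have $\liminf D(z)\ge0$. If $D(z)\to0$, then $\av{|z-\cI(z)|}\to0$.
\end{lemma}
\begin{proof}
Normalize $\cI(z)=0$, so that $z$ is bounded. Take $\theta=1$ if $\lambda=-1$, and $\theta>0$ small otherwise. Put $q=fe^{-\theta z}/\av{fe^{-\theta z}}$. Then $q\le\rho'<\rho$. After passing to a subsequence, $M^{-1}\sum q_i\delta_{x_i}$ tends to a probability measure $\alpha\le\rho'\nu$. Let
\[
E^*(\alpha)=\sup_\chi\Big(E(\chi)-\int\chi\,\alpha\Big),
\]
the supremum being over $\omega_\phi$-psh functions. We first show that
\begin{equation}\label{dual}
\cL(z)\le\av{qz}+E^*(\alpha)+o(1).
\end{equation}

Thin the sample with probabilities $q_iN/M$ and adjust $o(N)$ points. This gives sets $I$ of $N$ points whose empirical measures tend to $\alpha$, with $N^{-1}\sum_Iz_i=\av{qz}+o(1)$.

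By Yau's theorem \cite{Yau78}, there is a fixed countable family of unsaturated weights $\phi+\chi$, with $\sup\chi=0$, whose Monge-Amp\`ere measures approximate every such $\alpha$ in total variation. The functions $\chi$ are uniformly bounded \cite{Kol98}. Choose one with $\|\MA(\phi+\chi)-\alpha\|\le\varepsilon$.

Since $\phi+\chi$ is unsaturated, each cell $B$ of a fixed partition eventually contains more than $N\MA(\phi+\chi)(B)$ sample points. Work cell by cell, with mesh tending slowly to zero. By changing at most $(\varepsilon+o(1))N$ points of $I$, we obtain sets $I'$ whose empirical measures tend to $\MA(\phi+\chi)$. Apply Lemmas \ref{all} and \ref{energy} at the weight $\phi+\chi$. With \eqref{change}, they give
\[
\cL(z)\le\frac1N\sum_{I'}(z_i-\chi(x_i))+E(\chi)+o(1)\le\av{qz}+E^*(\alpha)+C\varepsilon+o(1).
\]
This proves \eqref{dual}.

Put $H=\av{q\log(q/g(0))}$. Since $-\theta\le\lambda$, the power mean inequality gives
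\[
H/\theta=-\av{qz}-\theta^{-1}\log\av{g(0)e^{-\theta z}}\le-\av{qz}.
\]
As $z^\flat=z+O(k^{-1})$, we deduce from \eqref{dual} and Pinsker's inequality that
\begin{equation}\label{Dlow}
D(z)\ge H/\theta-E^*(\alpha)-o(1),\qquad H\ge c\,\theta^2\av{|z|}^2 .
\end{equation}

\smallskip\noindent
{\it The setting} $({\bf S}_-)$. Lower semicontinuity of entropy gives $\liminf H\ge\mathrm{Ent}(\alpha\,|\,\MA(\phi))$. The difference $\mathrm{Ent}(\alpha\,|\,\MA(\phi))-E^*(\alpha)$ is the Mabuchi functional. Under our hypotheses it is proper \cite{PSSW}. Hence it is nonnegative and vanishes only at $\alpha=\MA(\phi)$ \cite[Theorem A]{BBEGZ}. Thus $\liminf D\ge0$. If $D\to0$, then $\alpha=\MA(\phi)$ and $E^*(\alpha)=0$, so $H\to0$ and $\av{|z|}\to0$.

\smallskip\noindent
{\it The settings} $({\bf S}_0)$ {\it and} $({\bf S}_+)$. Here $|\alpha-\MA(\phi)|\le C\theta\nu$. So $E^*(\alpha)$ is at most the supremum of $E(\chi)+C\theta\|\chi\|_{L^1}$ over the $\omega_\phi$-psh functions with $\int\chi\,\MA(\phi)=0$. On this $L^1$-compact set, $E$ is upper semicontinuous, nonpositive, and zero only at $\chi=0$. Therefore $E^*(\alpha)\le\theta\varepsilon(\theta)$, where $\varepsilon(\theta)\to0$ as $\theta\to0$. By \eqref{Dlow},
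\[
D(z)\ge\theta\big(c\av{|z|}^2-\varepsilon(\theta)\big)-o(1).
\]
Both assertions follow on letting $k\to\infty$ and then $\theta\to0$.
\end{proof}

\subsection{Uniform estimates along orbits}
\begin{proposition}\label{orbit}
Let $z^0,\dots,z^r$, with $r=r_k\ge1$, be admissible orbits of $z\mapsto z^+$. Suppose that $\cI(z^0)=0$ and $\limsup D(z^0)\le0$. If either $\max|z^0|\to0$ or $r/k\to\infty$, then $\max|z^r|\to0$.
\end{proposition}
\begin{proof}
By Lemma \ref{mono}, $0\le-\cI(z^m)\le D(z^0)-D(z^m)$. Lemma \ref{coercive} then shows that $D(z^m)$, $\cI(z^m)$ and $\av{|z^m|}$ tend to zero, uniformly in $m\le r$. In particular the $z^m$ are bounded. Lemma \ref{upper}, applied to $(z^{r-1})^\flat$, gives $\max z^r\le o(1)$.

For the lower bound, fix $\varepsilon>0$ and set
\[
y_i=\min_{0\le m\le r}\Big(z_i^m+\delta\,\frac{r-m}k\Big),\qquad y^\natural=y-\frac1k\log f .
\]
Suppose that $y_i\le-\varepsilon$. Under either hypothesis, the minimum is attained at some $m\ge1$, and $r-m\le Ck$.

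By \eqref{basic}, $z^{m+1}\le z^m+C/k$. So $z_i^{m'}\le-\varepsilon/2$ for all $m'\le r$ with $m\le m'\le m+c\varepsilon k$. The set $\{y_i\le-\varepsilon\}$ is therefore covered by a bounded number of sets $\{z_i^{m'}\le-\varepsilon/2\}$, and has $o(M)$ elements.

For the same $i$ and $m$, admissibility gives $g(z^{m-1})\le e^{2\delta}f$. Hence
\[
(z^{m-1})^\flat\ge y^\natural-\delta(r-m+3)/k
\]
in every coordinate. By monotonicity of $\psi$,
\[
y_i=z_i^m+\delta\,\frac{r-m}k\ge\psi_{y^\natural}(x_i)-\frac{3\delta}k=y_i+\frac1k\Big(\log\frac{p_i(y^\natural)}{f_i}-3\delta\Big).
\]
Thus $p_i(y^\natural)\le e^{3\delta}\max f<\rho$ whenever $y_i\le-\varepsilon$. Proposition \ref{lower}, applied to $y^\natural$ at the level $-2\varepsilon$, gives $\min z^r\ge\min y\ge-2\varepsilon-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{upper} and \eqref{Tz}, we have
\begin{equation}\label{onestep}
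\osc_X(\cT(\phi+z)-\phi)\le(1+k^{-1})\osc z+o(1),
\end{equation}
uniformly in $z$. We claim that for orbits of $z\mapsto z^+$,
\begin{equation}\label{trap}
\osc z^0\to0\quad\Longrightarrow\quad\sup_{m\ge0}\osc z^m\to0 .
\end{equation}
If not, then along a subsequence there is a first index $r$ with $\osc z^r>\varepsilon$, for some fixed $\varepsilon\in(0,\delta/2)$. By \eqref{onestep} the orbit is admissible up to $r$. Also $D(z^0)\to0$, because $\cL(0)\to0$. This contradicts Proposition \ref{orbit}.

\smallskip
(1) We have $\osc(\phi_t-\phi_\KE)\to0$ as $t\to\infty$ \cite{Cao85,TZ07}. By a diagonal argument, Theorem \ref{thm1} remains true on $[0,T_k]$ for some $T_k\to\infty$. For later times, apply \eqref{trap} from the index $\lfloor kT_k\rfloor$, together with \eqref{onestep}.

\smallskip
(2) By \eqref{trap}, the orbit of $\phi_\KE$ stays within $o(1)$ of $\phi_\KE$ in oscillation. Moreover,
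\[
\osc(\phi_k^{(m)}-\cT^m\phi_\KE)\le(1-\lambda/k)^m\osc(\phi_0-\phi_\KE).
\]
This settles $({\bf S}_+)$.

In the setting $({\bf S}_0)$, it shows that the orbit $z^m$ of $\phi_0-\phi_\KE$ is admissible, so $D$ is bounded along it. Now $g$ does not depend on $z$, and $D$ is convex with differential $h\mapsto\av{(g-p)h}$, where $p=p(z^\flat)$. By Lemma \ref{mono} and Pinsker's inequality,
\[
D(z)-D(z^+)\ge\frac1k\av{g\log(g/p)}\ge\frac1{2k}\av{|g-p|}^2 .
\]
So at some index $l\le m_k/2$ we have $\av{|g-p|}\le C\sqrt{k/m_k}$. By convexity,
\[
D(z^l)\le D(0)+C\sqrt{k/m_k}\longrightarrow0.
\]
Apply Proposition \ref{orbit} to $z^l,\dots,z^{m_k-1}$, and then \eqref{onestep}.

\smallskip
(3) Fix a large $k$. By \eqref{trap}, the orbit of $0$ is bounded modulo constants. By Lemma \ref{mono}, $D$ decreases along it, and every limit point $z$ satisfies $z^+=z$. Then $\cT(\phi+z)$ is balanced, and \eqref{trap} and \eqref{onestep} give the convergence.
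\end{proof}

\section{Proof of Theorem \ref{thm3}}
We work in the setting $({\bf S}_0)$, with $f=\mu_0/\nu$. Write $\omega=\omega_{\phi_\KE}$ and $\omega_k=\omega_{\phi_{{\rm bal},k}}$. Let $Z=(s_1,\dots,s_N)$ be the orthonormal basis defining $\cT\phi_{{\rm bal},k}$, and put
\[
P(x,y)=\frac{|Z(y)^*Z(x)|^2}{|Z(x)|^2|Z(y)|^2}.
\]
Then $k\omega_k=dd^c\log|Z|^2$. The balanced condition says that $N\av{f\,ZZ^*/|Z|^2}=\av f\,\Id$. In particular,
\begin{equation}\label{bal}
\frac NM\sum_{i=1}^Mf_iP(x,x_i)=\av f=1+o(1)\qquad\text{for every }x\in X.
\end{equation}

Using a finite atlas and affine changes of variables, choose coordinates $w$ centered at each $x$, measurably in $x$, with $\omega=dd^c|w|^2$ at $x$. Rescale by $\zeta=\sqrt k\,w$. Then $N\mu_0$ tends to $dV$, which is $\pi^{-n}$ times Lebesgue measure. Put $d\Gamma=e^{-|\zeta|^2}dV$.

\begin{lemma}\label{blow}
Suppose that, in the coordinates $\zeta$ about points $y_k$, the forms $k\omega_k$ tend weakly to $dd^cu$, where $u$ is psh on $\mathbb C^n$ and $u(0)>-\infty$. Then the convergence is smooth near $0$. Moreover, $P(y_k,\cdot)$ converges, locally uniformly outside a closed null set, to a function $P_\infty$ with
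\[
\frac1{2\pi}\int_0^{2\pi}P_\infty(e^{i\theta}\zeta)\,d\theta\ge e^{-\bar u(\zeta)},\qquad
\bar u(\zeta):=\frac1{2\pi}\int_0^{2\pi}u(e^{i\theta}\zeta)\,d\theta-u(0).
\]
If $u=|\zeta|^2$, then $P_\infty=e^{-|\zeta|^2}$ and the convergence is locally uniform everywhere.
\end{lemma}
\begin{proof}
Weakly convergent closed positive currents have local potentials that converge in $L^1_{\rm loc}$. So on any ball we can choose holomorphic frames in which $\log|Z|^2\to u$ in $L^1_{\rm loc}$. Then $|Z|$ is locally bounded.

By Montel's theorem, the kernels $Z(\xi)^*Z(\zeta)$ converge locally uniformly to a kernel $K(\zeta,\xi)$, holomorphic in $\zeta$ and $\bar\xi$. The limit is determined by $K(\zeta,\zeta)=e^{u(\zeta)}$. This gives the convergence statements, with $P_\infty=|K(\zeta,0)|^2e^{-u(\zeta)-u(0)}$. The inequality follows from Jensen's inequality, because $\log|K(\cdot,0)|^2$ is psh and equals $2u(0)$ at $0$.
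\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (1)]
Let $\Lambda_x=\frac NM\sum_if_i\delta_{\zeta(x_i)}$, in the coordinates about $x$. For $\chi\in C_c(\mathbb C^n)$, the variable $\int\chi\,d\Lambda_x$ has mean $\int\chi\,dV+o(1)$ and variance $O(N/M)$. Hence
\[
\int_X\Big|\int\chi\,d\Lambda_x-\int\chi\,dV\Big|\,\mu_0(x)
\]
has mean tending to zero. Changing one sample point changes it by $O(1/M)$. By McDiarmid's inequality it tends to zero almost surely. Using countably many $\chi$, we find sets $X_k$ with $\mu_0(X_k)\to1$ such that $\Lambda_{y_k}\to dV$ vaguely whenever $y_k\in X_k$.

With $\Delta=\tr_\omega dd^c$, define
\[
\Theta_k=\int_0^1e^{s\Delta/k}(\tr_\omega\omega_k)\,ds\ge0,\qquad\text{so that}\quad\int_X\Theta_k\,\mu_0=n .
\]
Let $y_k\in X_k$ be points, along a subsequence, at which $\Theta_k$ is bounded. The rescaled heat kernels converge locally uniformly to the Euclidean ones for $s>0$. So the forms $k\omega_k$ have locally bounded mass in the coordinates $\zeta$. A further subsequence converges to some $dd^cu$. By Fatou's lemma,
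\[
\int_0^1\int_{\mathbb C^n}s^{-n}e^{-|\zeta|^2/s}\sum_j\frac{\partial^2u}{\partial\zeta_j\partial\bar\zeta_j}\,dV\,ds\le\liminf\Theta_k(y_k).
\]
By Jensen's formula for spherical means, the left side equals $\int\bar u\,d\Gamma$. In particular $u(0)>-\infty$.

Now \eqref{bal} and Lemma \ref{blow} give
\begin{equation}\label{jensen}
1\ge\int P_\infty\,dV\ge\int e^{|\zeta|^2-\bar u}\,d\Gamma\ge\exp\Big(n-\int\bar u\,d\Gamma\Big).
\end{equation}
Thus $\liminf\Theta_k(y_k)\ge n$. It follows that $\inf_{X_k}\Theta_k\ge n-o(1)$. Since $\Theta_k$ is nonnegative with mean $n$, it tends to $n$ in $L^1$. After shrinking $X_k$, still with $\mu_0(X_k)\to1$, we may assume that it tends to $n$ uniformly on $X_k$.

For any $y_k\in X_k$, every limit $u$ now has $\int\bar u\,d\Gamma\le n$, so equality holds throughout \eqref{jensen}. This forces $\bar u=|\zeta|^2$ almost everywhere. Hence the complex Hessian of $u$ at $0$ is the identity. By the smooth convergence in Lemma \ref{blow}, $\omega_k-\omega\to0$ uniformly on $X_k$.

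So $\omega_k\to\omega$ in measure. The nonnegative functions $\tr_\omega\omega_k$ and $\omega_k^n/\omega^n$ have fixed integrals. By Scheff\'e's lemma both converge in $L^1$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (2)]
Fix $l\in\mathbb N$. Let $Y_k$ be the set of $x\in X$ for which at least $l$ sample points lie in $\{|\zeta|\le1\}$. Since $M\ge N$, the mean of $\mu_0(Y_k)$ is bounded below by some $c_l>0$. Changing one point changes $\mu_0(Y_k)$ by $O(1/N)$, and $M=O(N)$. So almost surely $\liminf\mu_0(Y_k)>0$ for every $l$.

Suppose that $\sigma_k\to0$ along a subsequence. The geometric mean of the eigenvalues of $\omega_k$ with respect to $\omega$ then tends to $1$ in $L^1$. Their arithmetic mean is at least as large and has integral $1$, so it also tends to $1$ in $L^1$. Hence $\omega_k\to\omega$ in $L^1$.

By Fubini's theorem, we can choose $y_k\in Y_k$ about which the rescaled forms $k\omega_k$ tend to $dd^c|\zeta|^2$ in $L^1_{\rm loc}$. Lemma \ref{blow} and \eqref{bal} then give
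\[
1\ge\frac{l\,\min f}{e\,\sup_k(M_k/N_k)} .
\]
This is false for large $l$.
\end{proof}

\end{document}
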